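# A short proof of the lower bound 2dR for the regularity radius of Delone sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baburin, Bouniaev, Dolbilin, Erokhovets, Garber, Krivovichev and Schulte proved that equivalence of all clusters of radius $2dR-\varepsilon$ does not force a Delone set in $\mathbb R^d$ with covering radius $R$ to be a regular system. Their proof classifies the regular systems in an uncountable family of layered sets. We give a one-page proof that needs no classification. It uses one explicit set, which fails to be regular because vertical lines meet it in finite sets of different diameters.

## 1. Introduction

A set $X\subset\mathbb R^d$ is a *Delone set of type* $(r,R)$ if every open ball of radius $r$ contains at most one point of $X$, and every closed ball of radius $R$ contains at least one. The type is *exact* if $r$ is as large as possible and $R$ is as small as possible. In that case $R$ is the *covering radius*.

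The *$\rho$-cluster* at $x\in X$ is $\{y\in X:|y-x|\le\rho\}$. The $\rho$-clusters at $x$ and $x'$ are *equivalent* if some isometry of $\mathbb R^d$ maps the first onto the second and sends $x$ to $x'$. The set $X$ is a *regular system* if its symmetry group is transitive on $X$. The *regularity radius* $\hat\rho_d$ is the infimum of the numbers $\rho$ such that every Delone set in $\mathbb R^d$ with covering radius $R$ and mutually equivalent $\rho$-clusters is a regular system.

### Known results

The subject begins with the local criterion of Delone, Dolbilin, Shtogrin and Galiulin [2]. It is known that $\hat\rho_1=2R$, that $\hat\rho_2=4R$ (see [3, 7]), and that $\hat\rho_3\le10R$ [4]. For sets of type $(r,R)$, equivalence of the clusters of radius $2R(d^2+1)\log_2(2R/r+2)$ implies regularity [6]. The best known general lower bound (see [5]) is the main result of [1].

**Theorem A** ([1, Theorems 5.8 and 5.9]). *Let $d\ge1$, $R>0$ and $0<\varepsilon<2dR$. For some $r>0$ there is a Delone set of type $(r,R)$ in $\mathbb R^d$ whose $(2dR-\varepsilon)$-clusters are mutually equivalent but which is not a regular system. Moreover, $\hat\rho_d\ge2dR$.*

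The proof in [1] is the only one I know of. It builds on a planar example (see [3]) and on a tiling of Engel [8]. It defines *Engel sets*, which are stacks of shifted cubic grids indexed by doubly infinite sequences, and shows that their clusters are equivalent. To find a non-regular Engel set, it then:

- attaches to each point a chain of nearest points through all the layers (Lemma 5.3);
- proves that equivalences of clusters respect these chains (Lemma 5.4);
- deduces which sequences give regular systems (Theorem 5.6 and Corollary 5.7).

### What is new

We deduce Theorem A from the following statement.

**Theorem B.** *Let $d\ge2$ and $0<r<R/\sqrt d$. There is a Delone set of exact type $(r,R)$ in $\mathbb R^d$ such that*

1. *its $\rho$-clusters are mutually equivalent whenever $\rho<2d\sqrt{R^2-(d-1)r^2}$;*
2. *its symmetry group has infinitely many orbits on it.*

The numerical bound is the one given by the construction in [1]. Conclusion 2 is stronger than the non-regularity stated there: the set is not even a multi-regular system (an ideal crystal). The main contribution, however, is the simpler proof.

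Our set is a particular Engel set. The layered construction, and the idea of matching shifts by a signed permutation in Step 2 below, come from [1].

The new idea is to make the shifts *irrational* and to let them *accumulate away from a central layer in both directions*. Every vertical line then contains only finitely many points of the set, but these points can be arbitrarily far apart. This observation replaces all three items in the list above. In addition, one formula gives all the cluster equivalences, so we need neither the family of sequences nor the auxiliary reflected set used in [1, Lemma 5.1]. The proof uses no result from the literature.

## 2. Proof of Theorem B

### The set

Put $m=d-1$. By scaling we may assume $r=\frac12$. Define $h>0$ by $4R^2=h^2+m$. The hypothesis $r<R/\sqrt d$ becomes $h>1$, and the condition on $\rho$ becomes $\rho<dh$.

Call the numbers in $W=\frac12+2\mathbb Z$ *walls*. Label the walls cyclically by the standard basis vectors $e_1,\dots,e_m$ of $\mathbb R^m$, and let $u_w$ be the label of $w$. Thus any $m$ consecutive walls carry each basis vector exactly once. For $n\in\mathbb Z$ define

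$$
v(n)=\sum_{\substack{w\in W\\ w\text{ between }0\text{ and }n}}u_w,
\qquad
L_n=\bigl(\mathbb Z^m+\sqrt2\,v(n)\bigr)\times\{hn\},
\qquad
X=\bigcup_{n\in\mathbb Z}L_n .
$$

The sum has no minus signs, even when $n<0$. We call the sets $L_n$ *layers* and the last coordinate direction *vertical*. For example, if $d=3$ and $u_{1/2}=e_1$, the values of $v$ near $0$ are as follows.

| $n$ | $-5,-4$ | $-3,-2$ | $-1,0$ | $1,2$ | $3,4$ | $5,6$ |
|---|---|---|---|---|---|---|
| $v(n)$ | $(1,1)$ | $(0,1)$ | $(0,0)$ | $(1,0)$ | $(1,1)$ | $(2,1)$ |

### Step 1. The exact type of $X$ is $(\frac12,R)$.

Since $h>1$, the minimum distance in $X$ is $1$. It is attained exactly by the pairs that differ by one of the vectors $(\pm e_i,0)$.

Every point of $\mathbb R^d$ is within $h/2$ of the hyperplane of some layer, and its projection to that hyperplane is within $\sqrt m/2$ of the layer. So the point is within $\frac12\sqrt{h^2+m}=R$ of $X$.

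This bound is attained at $c=(\frac12,\dots,\frac12,-\frac h2)$. Indeed, for $k\ge0$ the vectors $v(k)$ and $v(-1-k)$ each have at most $k$ nonzero coordinates. Hence the squared distance from $c$ to $L_k$ or $L_{-1-k}$ is at least
$$(k+\tfrac12)^2h^2+\tfrac14(m-k)\ \ge\ R^2 .$$

### Step 2. For $\rho<dh$, every $\rho$-cluster is equivalent to the one at the origin.

Fix a point $x=(y,hs)\in L_s$. Crossing a wall $w$ while moving away from $s$ changes $v$ by $\sigma_wu_w$, where $\sigma_w=-1$ if $w$ lies between $s$ and $0$, and $\sigma_w=1$ otherwise.

The isometry $\varphi(t)=s+(-1)^st$ of $\mathbb R$ sends $0$ to $s$ and preserves both $\mathbb Z$ and $W$. The interval $[-m,m]$ contains exactly $m$ walls. They are consecutive, and so are their images under $\varphi$. Therefore

$$
Qu_w=\sigma_{\varphi(w)}\,u_{\varphi(w)}\qquad\bigl(w\in W\cap[-m,m]\bigr)
$$

defines a signed permutation matrix $Q$. In particular, $Q$ is orthogonal and $Q\mathbb Z^m=\mathbb Z^m$. Summing over the walls between $0$ and $n$ gives

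$$
Qv(n)=v(\varphi(n))-v(s)\qquad(|n|\le m).
$$

Since $y\in\mathbb Z^m+\sqrt2\,v(s)$, it follows that the isometry

$$
g(p,t)=x+\bigl(Qp,\,(-1)^st\bigr),\qquad (p,t)\in\mathbb R^m\times\mathbb R,
$$

maps $L_n$ onto $L_{\varphi(n)}$ for $|n|\le m$. It also sends $0$ to $x$.

As $\rho<(m+1)h$, the ball of radius $\rho$ about $0$ meets only layers $L_n$ with $|n|\le m$. Likewise, the ball about $x$ meets only layers $L_{\varphi(n)}$ with $|n|\le m$. So $g$ maps the $\rho$-cluster at $0$ onto the $\rho$-cluster at $x$.

### Step 3. The symmetry group of $X$ has infinitely many orbits.

The *column* of a point $x\in X$ is the set of points of $X$ on the vertical line through $x$. A symmetry of $X$ preserves the pairs at distance $1$, so by Step 1 its linear part permutes the vectors $(\pm e_i,0)$. It therefore maps vertical lines to vertical lines, and columns onto columns. Thus points in the same orbit have columns of the same diameter.

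Since $\sqrt2$ is irrational, the column of a point of $L_n$ meets $L_{n'}$ if and only if $v(n')=v(n)$. This has two consequences.

- *Every column is finite.* The coordinate sum of $v(n')$ is the number of walls between $0$ and $n'$, which tends to infinity with $|n'|$.
- *The diameters of the columns are unbounded.* For $k\ge1$ we have $v(2mk)=v(-2mk)=(k,\dots,k)$, because each sum runs over $mk$ consecutive walls. So some column has diameter at least $4mkh$.

The column diameter therefore takes infinitely many values, and there are infinitely many orbits. This proves Theorem B. $\qquad\blacksquare$

## 3. Proof of Theorem A

Put $\rho=2dR-\varepsilon$.

Suppose $d\ge2$. Since $2d\sqrt{R^2-(d-1)r^2}\to2dR$ as $r\to0$, Theorem B gives the required set for every sufficiently small $r$. As in [1], the choice of $r$ depends on $\varepsilon$.

Suppose $d=1$. We use the elementary example of [1, Section 2]. Choose $\ell$ with $\rho<\ell<2R$. Place points on the line so that short gaps of length $\rho$ alternate with long gaps. Give one long gap the length $\ell$, and all the others the length $2R$. Each $\rho$-cluster consists of its centre and one point at distance $\rho$, so these clusters are mutually equivalent. Exactly two points border a gap of length $\ell$, so the set is not regular.

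In both cases the covering radius is exactly $R$. Letting $\varepsilon\to0$ gives $\hat\rho_d\ge2dR$. $\qquad\blacksquare$
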